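\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[linktocpage]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Prime factors, heights, and $D$-finite power series}
\author{Claude}
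\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sum a_nx^n$ be a $D$-finite power series over a number field. Suppose that its coefficients satisfy a recurrence of order $d$ and are not hypergeometric on any arithmetic progression. We show that, for all but $O(N^{1-\delta})$ indices $n\le N$, the numerator of $a_n$ has a prime factor larger than $n^{1+1/d-\eps}$. For $n!+1$, the Ap\'ery numbers and the harmonic numbers, the bound is $n^{3/2-\eps}$. The last step of the proof uses the $abc$ inequality for sums of several terms, a proof of which has recently been announced. Without that input, we obtain the same exponent for the logarithm of the least common multiple of the numerators, and we show that $(a_n:\cdots:a_{n+d-1})$ has height at least $n^{1-\eps}$ for almost all $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A sequence $(a_n)$ in a number field $K$ is \emph{$P$-recursive} if there are rational functions $r_0,\dots,r_{d-1}\in K(x)$ such that
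\[ a_{n+d}=r_0(n)a_n+\cdots+r_{d-1}(n)a_{n+d-1} \]
for all large $n$. This holds exactly when $\sum a_nx^n$ is $D$-finite. The least possible $d$ is the \emph{order} of the sequence, and sequences of order at most one are \emph{hypergeometric}. The points $(n,a_n,\dots,a_{n+d-1})$ form an orbit of a birational map, so these are dynamical sequences in the sense of \cite{BCH}.

P\'olya \cite{Pol} and B\'ezivin \cite{Bez} determined the rational and the $D$-finite series whose coefficients lie in a finitely generated group $G\le K^*$. Bell, Chen and Hossain \cite{BCH} proved that, for every dynamical sequence, $\{n:a_n\in G\}$ differs from a finite union of arithmetic progressions by a set of Banach density zero. These theorems concern a fixed finite set of primes. They lead to the question of how large the prime factors of $a_n$ must be.

The known answers are for special classes. For non-degenerate recurrences with constant coefficients, Shparlinski showed that the first $N$ terms involve $\gg N/\log N$ primes (see \cite[Chapter 6]{EPSW}). Luca \cite{Luca} obtained $\gg\log N$ primes for $P$-recursive sequences of order two. Write $P(m)$ for the greatest prime factor of $m$. For Lucas sequences, Stewart \cite{Ste} proved that $P(a_n)>n\exp(\log n/(104\log\log n))$ for large $n$, and Murty and Wong \cite{MW} obtained $P(a_n)>n^{2-\eps}$ from $abc$. These two results depend on the divisibility properties of Lucas sequences. For $n!+1$, the bound derived from $abc$ in \cite{MW} has order $n\log n$, and Lai \cite{Lai} proved unconditionally that $\limsup P(n!+1)/n\ge 1+9\log 2$.

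A general bound that grows faster than $n$ must exclude hypergeometric sequences such as $n!$ and $\binom{2n}{n}$. We show that nothing else has to be excluded, and we gain a power of $n$. Call a $P$-recursive sequence \emph{non-degenerate} if none of its subsequences $(a_{qn+j})_n$, with $q\ge1$, is hypergeometric. Every $P$-recursive sequence splits into finitely many residue classes, each hypergeometric or non-degenerate (Lemma \ref{lem:split}). We say that $\alpha\in K^*$ \emph{divides} a positive integer $Q$ if $Q/\alpha$ is an algebraic integer.

\begin{thm}\label{thm:main}
Let $(a_n)$ be a non-degenerate $P$-recursive sequence of order $d$ over a number field, and let $\eps>0$. There is a $\delta>0$ such that, uniformly for positive integers $Q$ with $\log Q\le N^{1+1/d-\eps}$,
\[ \#\{n\le N: a_n=0 \text{ or } a_n \text{ divides a power of } Q\}\ll N^{1-\delta}. \]
\end{thm}

For $\alpha\in K$, let $P(\alpha)$ be the largest prime number lying below a prime ideal in the numerator of $\alpha$. We put $P(\alpha)=1$ if there is none or if $\alpha=0$. Taking for $Q$ the product of the primes up to a given bound, we obtain the following.

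\begin{cor}\label{cor:P}
Under the same hypotheses, there is a $\delta>0$ such that
\[ P(a_n)>n^{1+1/d-\eps} \]
for all but $O(N^{1-\delta})$ indices $n\le N$.
\end{cor}

These two statements rely on one recent result, the $abc$ inequality for sums of several terms. We quote it as Theorem \ref{thm:abc} from Baccetti \cite{Bac}, who derives it from OpenAI's work on Vojta's conjecture \cite{OAI} and reports a formal verification in Lean. Both sources are preprints, and we have not checked their proofs. A reader who does not wish to rely on them should read Theorem \ref{thm:main} and Corollary \ref{cor:P} as conditional on Theorem \ref{thm:abc}. That inequality is needed only to control multiplicities, and the next two theorems are independent of it.

\begin{thm}\label{thm:lcm}
Let $(a_n)$, $d$ and $\eps$ be as in Theorem \ref{thm:main}. There is a $\delta>0$ such that, uniformly for positive integers $Q$ with $\log Q\le N^{1+1/d-\eps}$,
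\[ \#\{n\le N: a_n=0 \text{ or } a_n \text{ divides } Q\}\ll N^{1-\delta}. \]
\end{thm}

The main difficulty in both theorems is that consecutive terms can share a very large factor, as they do in $n!\,(2^n-1)$. We must show that a large part survives its removal.

\begin{thm}\label{thm:height}
Let $(a_n)$, $d$ and $\eps$ be as in Theorem \ref{thm:main}. There is a $\delta>0$ such that the logarithmic Weil height satisfies
\[ h(a_n:a_{n+1}:\cdots:a_{n+d-1})>n^{1-\eps} \]
for all but $O(N^{1-\delta})$ indices $n\le N$.
\end{thm}

The sequence $2^n-1$ shows that the exponent $1$ is best possible. By comparison, the height gap theorems of \cite{BGS} and \cite{BNZ} give lower bounds of order $\log n$.

To prove Theorem \ref{thm:height} we use the singularities of the recurrence modulo $p$, which are usually the obstacle to $p$-adic arguments. Whenever the orbit crosses one, its reduction lies in a prescribed hyperplane either just before or just after the crossing. By the large sieve, this happens for enough primes to force an auxiliary polynomial to vanish at many points of small height.

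Several ingredients have earlier sources. Auxiliary polynomials are combined with congruences modulo many primes by Perelli and Zannier \cite{PZ}. Our zero estimate is a quantitative form of the density argument in \cite{BGT}. The $p$-adic interpolation is Skolem's method, in the form given in \cite{BBY,Poo}. The use of determinants to space out the terms divisible by a prime follows the constant coefficient case \cite[Chapter 6]{EPSW}.

We do not prove that the exceptional sets are finite. They contain the zeros of $(a_n)$, so their finiteness would answer Rubel's question on extending the Skolem--Mahler--Lech theorem (see \cite{BBY}) over number fields.

\subsection{Conventions}
The absolute values $|\cdot|_v$ of $K$ are normalized so that the product formula holds and $h(Y)=\sum_v\log\|Y\|_v$ is the absolute height of a nonzero vector $Y$. Here $\|\cdot\|_v$ is the maximum norm, and $h(\alpha)=h(1,\alpha)$. For a square matrix we use the operator norm and put $h^+(M)=\sum_v\log^+\|M\|_v$. This is subadditive on products, and $h^+(M^{-1})\ll 1+h^+(M)$ for matrices of a fixed size.

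For a finite place $v$ with prime ideal $\mathfrak p$, let $w_v=(\log \mathrm{N}\mathfrak p)/[K:\Q]$, so that $\log|K^*|_v=\Z w_v$. For $\alpha\in K^*$ put
\[ \rad(\alpha)=\sum_{v\nmid\infty,\ |\alpha|_v\ne1}w_v\le 2h(\alpha). \]
The theorems above are unaffected by a finite extension of $K$. Implied constants may depend on the sequence, on $K$, and on $\eps$. The letter $N$ denotes a sufficiently large integer.

\subsection{Organization}
In \S\ref{sec:rec} we pass to suitable residue classes and prove a uniform independence property for shifts of the sequence. The zero estimate is proved in \S\ref{sec:zero} and Theorem \ref{thm:height} in \S\ref{sec:height}. In \S\ref{sec:local} we treat the contribution of a single place and state the $abc$ inequality. Theorems \ref{thm:main} and \ref{thm:lcm} are proved in \S\ref{sec:proof}, and \S\ref{sec:app} contains applications.

\section{Linear recurrences with rational coefficients}\label{sec:rec}

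We identify two sequences in $\Qb$ if they agree for large $n$. The resulting ring contains $\Qb(x)$, and the shift $\sigma$ is an automorphism of it. For a $P$-recursive sequence $a$, let $V(a)$ be the $\Qb(x)$-span of $a,\sigma a,\sigma^2a,\dots$, and let $R(a)$ be the $\Qb(x)$-algebra that it generates. The dimension of $V(a)$ is the order $d$ of $a$. Passing to a subsequence $(a_{qn+j})_n$ does not increase the order.

Suppose that $d\ge1$, and let $Y(n)$ be the column vector $(a_n,\dots,a_{n+d-1})$. Since $\sigma$ takes a basis of $V(a)$ to a basis, there is an $A\in\GL_d(K(x))$ such that
\[ Y(n+1)=A(n)Y(n) \]
for large $n$. In particular $Y(n)\ne0$ for large $n$.

\begin{defn}
A $P$-recursive sequence $a$ is \emph{reduced} if the following hold:
\begin{enumerate}
\item[(i)] $R(a)$ is a domain, and none of its nonzero elements vanishes on an infinite arithmetic progression;
\item[(ii)] for every $t\ge1$, the sequences $\sigma^{tk}a$ with $k\ge0$ span $V(a)$.
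\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:split}
For every $P$-recursive sequence $a$ there is a $q\ge 1$ such that all the subsequences $(a_{qn+j})_n$ are reduced. A reduced sequence of order at least two is non-degenerate.
\end{lemma}

\begin{proof}
We may assume that $d\ge1$. The points $y_n=(n,Y(n))$ form an orbit of $\varphi(x,Y)=(x+1,A(x)Y)$. The Zariski closures of the tails of this orbit stabilize. No component of the stable closure lies in a fibre of $x$, and $\varphi$ is an isomorphism outside finitely many fibres, so $\varphi$ permutes the components.

Choose a large $n_0$ and a component $X_0$ containing $y_{n_0}$. Its successive images $X_i$ contain $y_{n_0+i}$. Hence the components form a single cycle, say of length $q$, and every tail of the class $n_0+i$ modulo $q$ is dense in $X_i$. Split this class into classes modulo $qt$. As $X_i$ is irreducible, one of them has all its tails dense. Applying powers of $\varphi^q$ shows that they all do. Thus each subsequence $b=(a_{qn+j})_n$ satisfies (i).

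Let $d_t$ be the dimension of the span of the $\sigma^{tk}b$, $k\ge0$. By (i), restriction to a progression is injective on $R(b)$. So $(b_{tn+j})_n$ satisfies (i) and has order $d_t$, for every $j$. If $t$ minimizes $d_t$, then $d_{tt'}=d_t$ for all $t'$, and these subsequences are reduced. The same observation shows that the restrictions of a reduced sequence to progressions are reduced and have the same order. This allows us to take a common modulus, and it proves the last assertion.
\end{proof}

\begin{notn}\label{notn}
From now through \S\ref{sec:proof}, unless stated otherwise, $a$ is reduced and has order $d\ge2$. For $k\in\Z$, define $M_k\in\GL_d(K(x))$ by $M_0=\mathrm{Id}$ and $M_{k+1}(x)=A(x+k)M_k(x)$. Let $\lambda_k$ be the first row of $M_k$.
\end{notn}

The entries of $M_k$ have degree $O(|k|)$, and
\begin{equation}\label{eq:cocycle}
\lambda_{j+k}(x)=\lambda_k(x+j)M_j(x).
\end{equation}
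For $N<n\le2N$ and $|k|\le N/2$, we have
\begin{equation}\label{eq:transfer}
Y(n+k)=M_k(n)Y(n),\qquad h^+(M_k(n)^{\pm1})\ll |k|\log N,
\end{equation}
because $h^+(A(m)^{\pm1})\ll\log m$ for large $m$. In particular $a_{n+k}=\lambda_k(n)Y(n)$. Iterating the recurrence from a fixed index also gives
\begin{equation}\label{eq:bv}
\sum_v b_v\ll N\log N,\qquad\text{where } b_v=\max_{N<n\le 2N}\log^+\|Y(n)\|_v .
\end{equation}

\begin{prop}\label{prop:span}
There is an integer $B$ such that the vectors $\lambda_k$ attached to any $B$ distinct integers $k$ span $K(x)^d$.
\end{prop}

The proof applies Skolem's method at a transcendental value of $x$. We use the following lemma, which holds for any matrix $A$ with $M_k$ defined as above.

\begin{lemma}\label{lem:padic}
Let $p$ be odd, and let $\cO$ be the ring of integers of a finite unramified extension of $\Q_p$. Let $A=A_0/g$, where $g$ and the entries of $A_0$ lie in $\cO[x]$. Suppose that $\xi\in\cO$ and that $g\det A_0$ takes unit values on $\xi+\Z$. Put $m=p^2\,|\GL_d(\cO/p\cO)|$. Then for $y\in\cO^d$ and $F\in\cO[x,Z_1,\dots,Z_d]$, the sequence $u_k=F(\xi+k,M_k(\xi)y)$ satisfies
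\[ (\sigma^m-1)^su\equiv0\pmod{p^s}\qquad\text{for all } s\ge0 .\]
\end{lemma}

\begin{proof}
Fix $k$. Modulo $p$, the matrix $M_m(\xi+k+pt)$ equals $M_p(\xi+k)^{m/p}$, which is the identity. Hence the substitution
\[ \Phi(t,Z)=\bigl(t+m/p,\ M_m(\xi+k+pt)Z\bigr) \]
acts trivially modulo $p$ on $\cO\langle t\rangle[Z]$, where $\cO\langle t\rangle$ is the ring of restricted power series. The image of $(\Phi^*-1)^s$ is therefore divisible by $p^s$. Apply this operator to $F(\xi+k+pt,Z)$ and evaluate at $(0,M_k(\xi)y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:span}]
By \eqref{eq:cocycle}, we need only consider $k\ge0$. Write $A=A_0/g$ with $A_0$ and $g$ polynomial. Choose a large prime $p$ and an embedding $K\subset\Q_p$ for which $A_0$ and $g$ are integral and $g\det A_0$ is nonzero modulo $p$. Let $E/\Q_p$ be unramified of degree greater than $\deg(g\det A_0)$. Choose an integral $\xi\in E$, transcendental over $\Q$, whose reduction generates the residue field. Then Lemma \ref{lem:padic} applies.

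Fix $0\le j<m$. For $y\in E^d$ put $u_k=\lambda_k(\xi)y$. Since $p^s/s!\to0$, the series
\[ f_y(t)=\sum_{s\ge0}\bigl((\sigma^m-1)^su\bigr)_j\binom ts \]
is a restricted power series, and $f_y(t)=u_{j+mt}$ for integers $t\ge0$. By (ii) and \eqref{eq:cocycle}, the $\lambda_{j+mt}$ span $K(x)^d$. As $\xi$ is transcendental, the linear map $y\mapsto f_y$ is injective.

By Strassmann's theorem, the number of integer zeros of $f_y\ne0$ is at most the largest index of a coefficient of maximal absolute value. This index is locally constant on the compact unit sphere of $E^d$, so it is bounded. Summing over $j$, we find a $B$ such that every nonzero $y\in E^d$ is annihilated by $\lambda_k(\xi)$ for fewer than $B$ values of $k\ge0$. This proves the proposition.
\end{proof}

\section{A zero estimate for orbits}\label{sec:zero}

We first collect the singularities in each class modulo $\Z$ at a single point. This normalization is standard; compare \cite{vH}.

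\begin{lemma}\label{lem:gauge}
After enlarging $K$, there are $G\in\GL_d(K(x))$ and $g\in K(x)^*$ such that the entries of
\[ T(x)=g(x)\,G(x+1)^{-1}A(x)G(x) \]
are polynomials without a common root, and the distinct roots of $\det T$ lie in $K$ and are pairwise incongruent modulo $\Z$.
\end{lemma}

\begin{proof}
Enlarge $K$ to contain the poles of $A$ and $A^{-1}$. Let $\cO_t$ be the local ring of $K[x]$ at a closed point $t$. In each class modulo $\Z$ that contains poles, these lie in a set $\{\tau-b,\dots,\tau\}$. For $t=\tau-b+i$ with $0\le i\le b$, put $\mathcal L_t=M_i(x-i)\cO_t^d$. At all other points put $\mathcal L_t=\cO_t^d$. As $K[x]$ is a principal ideal domain, there is a $G$ with $G\cO_t^d=\mathcal L_t$ for every $t$.

Unless $t$ is one of the points $\tau$, the lattice $A\mathcal L_t$ is obtained from $\mathcal L_{t+1}$ by substituting $x+1$ for $x$. So $G(x+1)^{-1}A(x)G(x)$ is regular and invertible away from the points $\tau$. The factor $g$ that makes its entries coprime polynomials has zeros and poles only at these points.
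\end{proof}

Fix a large $n_0$. For $n\ge n_0$, choose nonzero vectors $Z(n)\in K^d$ proportional to $G(n)^{-1}Y(n)$ and satisfying $Z(n+1)=T(n)Z(n)$. Then
\begin{equation}\label{eq:YZ}
h(Z(n))=h(Y(n))+O(\log n).
\end{equation}
The points $z_n=(n,[Z(n)])$ of $\PP^1\times\PP^{d-1}$ form an orbit of $\psi(x,Z)=(x+1,T(x)Z)$. Let $X$ be its Zariski closure. By (i), if $n_0$ is large enough, then $X$ is geometrically irreducible and every infinite arithmetic progression of indices gives a dense subset. The map $\psi$ restricts to a birational self-map of $X$. We put $r=\dim X-1$ and write $X_t\subseteq\PP^{d-1}$ for the fibre over $t$.

\begin{lemma}\label{lem:fibre}
We have $r\ge1$. If $\tau$ is a root of $\det T$, then $X_\tau$ and $X_{\tau+1}$ are irreducible of dimension $r$, and neither lies in a hyperplane.
\end{lemma}

\begin{proof}
The algebraic closure of $\Qb(x)$ in $\Qb(X)$ is a finite extension preserved by $\psi^*$. Its branch locus in $\mathbb A^1$ is finite and invariant under $x\mapsto x+1$, hence empty. So the extension is trivial, and the generic fibre of $X$ is geometrically integral. It lies in no hyperplane, because $a,\dots,\sigma^{d-1}a$ are linearly independent over $\Qb(x)$. Since $d\ge2$, this gives $r\ge1$. It also shows that all but finitely many fibres have the stated properties.

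Whenever $\det T(t)\ne0$, we have $X_{t+1}=T(t)X_t$. Thus $X_\tau$ is projectively equivalent to $X_{\tau-i}$, and $X_{\tau+1}$ to $X_{\tau+i}$, for every $i\ge1$. Take $i$ large.
\end{proof}

A \emph{form of bidegree at most $(L,D)$} is a polynomial $F(x,Z)$ over $\Qb$ that has degree at most $L$ in $x$ and is homogeneous of degree at most $D$ in $Z$.

\begin{prop}\label{prop:zero}
There is a constant $U_0$ with the following property. Let $U\ge U_0$, $L\ge1$ and $N\ge U^{7^d}L$. If a form of bidegree at most $(L,U)$ does not vanish on $X$, then it vanishes at fewer than $N/U$ of the points $z_n$ with $N<n\le 2N$.
\end{prop}

\begin{proof}
Let $f$ and $\eta$ be the hyperplane classes of $\PP^1$ and $\PP^{d-1}$. For an irreducible subvariety $V$ of the product, of dimension $e$, put
\[ \alpha(V)=V\cdot f\cdot\eta^{e-1},\qquad \beta(V)=V\cdot\eta^e, \]
with $\alpha(V)=0$ for a point. Call $V$ \emph{horizontal} if it dominates $\PP^1$. In that case $\alpha(V)\ge1$. Otherwise $\beta(V)\ge1$, and $V$ contains at most one $z_n$.

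We shall use the following fact. If $V$ is horizontal with $e\le d-1$, and $z\notin V$ lies over $\mathbb A^1$, then some form of bidegree at most $(\beta(V),\alpha(V))$ vanishes on $V$ but not at $z$. To see this, take a general linear projection $\PP^{d-1}\dashrightarrow\PP^e$. Its centre has codimension $e+1$. It therefore misses the image of $V$ in $\PP^{d-1}$, and also the cone joining $z$ to the corresponding fibre of $V$. The image of $V$ in $\PP^1\times\PP^e$ is then a hypersurface that avoids the image of $z$, and the projection formula bounds its bidegree as claimed.

Say that a pair $(V,F)$ has \emph{type $U$} if:
\begin{itemize}
\item $V\subseteq X$ is horizontal, with $\alpha(V)\le U$ and $\beta(V)\le UL$;
\item $F$ has bidegree at most $(UL,U)$ and does not vanish on $V$;
\item $V\cap\{F=0\}$ contains $z_n$ for at least $N/U$ indices $n\in(N,2N]$.
\end{itemize}
We claim that if $U\ge U_0$ and $N\ge U^7L$, then a pair of type $U$ gives a pair $(V_1,F_1)$ of type $U^7$ with $\dim V_1=\dim V-1$.

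By B\'ezout's theorem, the sums of $\alpha$ and $\beta$ over the components of $V\cap\{F=0\}$ are at most $U^2$ and $2U^2L$. The components that are not horizontal account for at most $2U^2L\le N/(2U)$ indices. So some horizontal component $V_1$ accounts for at least $\theta N$ indices, where $\theta=1/(2U^3)$. At least $\theta N/2$ of the gaps between consecutive such indices have length at most $4/\theta$. Hence some gap $k\le8U^3$ occurs at least $\theta^2N/8=N/(32U^6)$ times.

Let $V_1'$ be the strict transform of $V_1$ under $\psi^k$. If $V_1'=V_1$, then $V_1$ contains the points $z_n$ along an infinite progression, which is impossible since $V_1\ne X$. The two varieties are horizontal and have the same dimension. So some form $F'$ of bidegree at most $(2U^2L,U^2)$ vanishes on $V_1$ but not on $V_1'$. Put
\[ F_1(x,Z)=F'\bigl(x+k,\ T(x+k-1)\cdots T(x)Z\bigr). \]
This form does not vanish on $V_1$, but it vanishes at $z_n$ whenever $z_{n+k}\in V_1$. Its bidegree is at most $(2U^2L+8U^5\deg T,\,U^2)$. The claim follows if $U_0$ is large.

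A counterexample $F$ to the proposition gives a pair $(X,F)$ of type $U$. Applying the claim $\dim X\le d$ times produces a horizontal variety of dimension zero, which is absurd.
\end{proof}

\section{Heights of points in orbits}\label{sec:height}

Theorem \ref{thm:height} will follow from a more precise statement.

\begin{prop}\label{prop:height}
Put $C=11\cdot7^d+12$. Let $N$ be large, and let $W$ be an integer with $\log N\le W\le N^{1/C}$. Then fewer than $N/W$ integers $n\in(N,2N]$ satisfy $h(Y(n))\le N/W^C$.
\end{prop}

The main step is to construct a form whose values are highly divisible at many points of a given set.

\begin{lemma}\label{lem:aux}
Let $N$ be large, and let $W\ge\log N$ and $L\ge1$ be integers with $LW^{14}\le N$. Put $D=W^{11}$. Let $\cN$ be a set of at least $N/W$ integers in $(N,2N]$. There is a form $F\in\Z[x,Z]$, of degree at most $L$ in $x$ and of degree $D$ in $Z$, such that:
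\begin{enumerate}
\item[(a)] $F$ does not vanish on $X$, and its coefficients have absolute value at most $\exp(O(LW))$;
\item[(b)] for at least $N/(4W)$ elements $n\in\cN$, either $F(n,Z(n))=0$ or
\begin{equation}\label{eq:gain}
\sum_{v\nmid\infty}\log\frac{\|Z(n)\|_v^D}{|F(n,Z(n))|_v}\gg LW^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Number the coordinates so that $x,Z_2/Z_1,\dots,Z_{r+1}/Z_1$ are algebraically independent on $X$. The integral forms of the required degrees in $x,Z_1,\dots,Z_{r+1}$ make up a lattice $\Gamma$ of rank $\nu\gg LD^r$. No nonzero element of $\Gamma$ vanishes on $X$. By the box principle, a subgroup of index at most $e^\kappa$ contains a nonzero form with coefficients bounded by $e^{\kappa/\nu}$. Note also that every term in \eqref{eq:gain} is nonnegative.

\smallskip
\emph{Case 1: $\det T$ is constant.} Fix a place $v$ with $K_v=\Q_p$ and $p$ odd, such that $T\in\GL_d(\Z_p[x])$ and $\|Z(n_0)\|_v=1$. Then $\|Z(n)\|_v=1$ for all $n\ge n_0$. Take $m$ from Lemma \ref{lem:padic}, applied to $T$ with $\xi=n_0$, and put $s=LW^2$. Impose the conditions
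\[ F(n,Z(n))\equiv0\pmod{p^s}\qquad(n_0\le n<n_0+ms). \]
By that lemma, the congruence then holds for all $n\ge n_0$, which gives (b). The conditions define a subgroup of index at most $p^{ms^2}$. Since $s^2/\nu\ll L$, we also obtain (a).

\smallskip
\emph{Case 2: $\det T$ has a root $\tau$.} Put
\[ I=LW^3,\qquad J=LW^5,\qquad R=LW^7 .\]
For each prime $p\in(R,2R]$ that splits completely in $K$, choose a place $v_p$ above it. There are $\gg R/\log R\ge R/W$ such primes. For $0<|i|\le J$, the number $\det T(\tau+i)$ is nonzero and has height $O(\log R)$, so it is a unit at all but $O(1)$ of the $v_p$. After discarding $O(J)=O(R/W^2)$ primes, we obtain a set $\cP$ with $|\cP|\gg R/W$ such that all these matrices $T(\tau+i)$ are invertible modulo $v_p$ for every $p\in\cP$. As $R\to\infty$ with $N$, the set $\cP$ avoids any fixed finite set of primes.

The matrix $T(\tau)$ is singular and nonzero. Choose hyperplanes $\Pi^-$ and $\Pi^+$, defined over $K$, that contain its kernel and its image respectively. By Lemma \ref{lem:fibre}, the sets
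\[ \Sigma^-=X_\tau\cap\Pi^-,\qquad \Sigma^+=X_{\tau+1}\cap\Pi^+ \]
have dimension $r-1$. Fix integral equations for $X$ and $\Pi^\pm$. Reducing the resulting equations for $\Sigma^\pm$ modulo $v_p$ defines sets $\Sigma_p^\pm\subseteq\PP^{d-1}(\mathbb F_p)$. The Hilbert function of a fixed homogeneous ideal is unchanged modulo all but finitely many primes. Hence vanishing on $\Sigma^\pm_p$ imposes $O(D^{r-1})$ linear conditions on forms of degree $D$, uniformly in $p$. Working modulo $v_p$, define
\[ \Sigma_{p,i}=
\begin{cases}
\bigl(T(\tau-1)\cdots T(\tau+i)\bigr)^{-1}\,\Sigma_p^- & (-J<i\le0),\\[2pt]
T(\tau+i-1)\cdots T(\tau+1)\,\Sigma_p^+ & (0<i<J),
\end{cases} \]
where empty products are the identity.

We require that $F(\tau+i,Z)$ vanish modulo $v_p$ on $\Sigma_{p,i}$, for all $p\in\cP$ and $|i|<J$. This defines a subgroup of $\Gamma$ with
\[ \kappa\ll JD^{r-1}\sum_{p\le 2R}\log p\ll JRD^{r-1},\qquad \frac{\kappa}{\nu}\ll\frac{JR}{LD}=LW .\]
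So we can choose such an $F$ satisfying (a).

Write $\bar Z(n)$ for the reduction of the projective point $[Z(n)]$ at $v_p$. Call $n$ \emph{special for $p$} if $n\equiv\tau+i \pmod{v_p}$ and $\bar Z(n)\in\Sigma_{p,i}$ for some $|i|<J$. In that case the term of \eqref{eq:gain} at $v_p$ is at least $w_{v_p}\gg1$. It remains to find $N/(4W)$ elements of $\cN$, each special for $\gg LW^2$ primes.

Call an integer $m$ a \emph{crossing for $p$} if $m\equiv\tau\pmod{v_p}$. Suppose that $N<n\le m<n'$, that $n'-n<J$, and that $m$ is a crossing. If $T(\tau)$ annihilates $\bar Z(m)$, then $\bar Z(m)\in\Sigma_p^-$, and $n$ is special. Otherwise $\bar Z(m+1)=T(\tau)\bar Z(m)\in\Sigma^+_p$, and $n'$ is special. Thus \emph{at least one of $n$ and $n'$ is special for $p$}.

We next show that most short intervals contain many crossings. Let $g_p(n)$ be $1$ if $[n,n+I)$ contains a crossing for $p$, and $0$ otherwise. This function has period $p$ and mean $I/p$. So
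\[ g_p(n)=\frac Ip+\sum_{b=1}^{p-1}c_{p,b}\,e^{2\pi i bn/p},\qquad \sum_b|c_{p,b}|^2\le \frac Ip .\]
Put $E=\sum_{p\in\cP}I/p$, so that $E\gg I/W=LW^2$. The fractions $b/p$ are at least $1/(4R^2)$ apart modulo $1$. The dual form of the large sieve inequality \cite{MV} therefore gives
\[ \sum_{N<n\le2N}\Bigl|\sum_{p\in\cP}g_p(n)-E\Bigr|^2\le (N+4R^2)\sum_{p,b}|c_{p,b}|^2\le(N+4R^2)E .\]
Hence $\sum_pg_p(n)\ge E/2$ for all $n\in(N,2N]$ outside a set of size
\[ \ll\frac{N+R^2}{E}\ll \frac N{W^2}+LW^{12}\ll\frac N{W^2}. \]

Finally, cut $(N,2N]$ into at most $2N/J$ blocks of at most $J$ consecutive integers. Pair each $n\in\cN$ with the $I$-th element $n'$ of $\cN$ that follows it in its block, if there is one. At most $2NI/J=2N/W^2$ elements receive no partner, and every pair satisfies $I\le n'-n<J$. So for at least $N/(2W)$ pairs, the interval $[n,n')$ contains crossings for at least $E/2$ primes. One member of each such pair is special for at least $E/4$ primes. Each integer belongs to at most two pairs, and (b) follows.
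\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
Put $H=N/W^C\ge1$ and $L=\lfloor HW^{12}\rfloor$. Suppose that the set $\cN$ of $n\in(N,2N]$ with $h(Y(n))\le H$ has at least $N/W$ elements, and take $F$ from Lemma \ref{lem:aux}. By \eqref{eq:YZ}, we have $h(Z(n))\ll HW$ on $\cN$. If $n\in\cN$ and $F(n,Z(n))\ne0$, then the product formula and the triangle inequality at the infinite places bound the left side of \eqref{eq:gain} by
\[ D\,h(Z(n))+L\log(2N)+O(LW)\ll LW .\]
For large $N$ this is incompatible with \eqref{eq:gain}. So $F$ vanishes at $z_n$ for at least $N/(4W)$ indices in $(N,2N]$. This contradicts Proposition \ref{prop:zero} with $U=W^{11}$, which applies because $U^{7^d}L\le HW^C=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Split the given sequence as in Lemma \ref{lem:split}. Each subsequence $b=(a_{qn+j})_n$ is reduced and has order at least two. The vector $Y(n)$ attached to $b$ is the image of the vector $Y(qn+j)$ attached to $a$ under a fixed matrix of rational functions of $n$. Its height therefore exceeds that of the latter by at most $O(\log n)$. Now apply Proposition \ref{prop:height} to $b$ on each dyadic interval, with $W=\lceil N^\delta\rceil$ and $\delta$ small.
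\end{proof}

\section{Local heights and $S$-unit equations}\label{sec:local}

For a place $v$ and large $n$, put
\[ \mu_v(n)=\log\frac{\|Y(n)\|_v}{|a_n|_v}\in[0,\infty]. \]
If $a_n\ne0$, the product formula gives
\begin{equation}\label{eq:sum}
\sum_v\mu_v(n)=h(Y(n)).
\end{equation}
We show that no place contributes substantially to this sum for many nearby values of $n$.

Let $L$ be an integer with $1\le L\le N/2$. A \emph{frame} is a set $\mathbf k$ of $d$ integers in $[-L,L]$, containing $0$, such that the matrix $\Lambda_{\mathbf k}$ with rows $\lambda_k$, $k\in\mathbf k$, is invertible over $K(x)$. Call $n\in(N,2N]$ \emph{regular} if $\det\Lambda_{\mathbf k}(n)\ne0$ for every frame. For such $n$ put
\[ e_v(n)=\sum_{\mathbf k}\log^+\|\Lambda_{\mathbf k}(n)^{-1}\|_v , \]
and let $\cE_v$ be the set of regular $n$ with $\mu_v(n)>e_v(n)$.

\begin{prop}\label{prop:local}
The following hold, uniformly in $L$ and $v$.
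\begin{enumerate}
\item[(a)] All but $O(L^d)$ integers in $(N,2N]$ are regular. For regular $n$ we have $\sum_ve_v(n)\ll L^d\log N$.
\item[(b)] Among any $B$ integers in an interval of length $L$, there are $n_1,\dots,n_d$ such that $\{n_1-n_i,\dots,n_d-n_i\}$ is a frame for every $i$.
\item[(c)] We have $|\cE_v|\ll N/L$.
\end{enumerate}
\end{prop}

\begin{proof}
There are $O(L^{d-1})$ frames. Each $\det\Lambda_{\mathbf k}$ is a nonzero rational function of degree $O(L)$. For regular $n$, \eqref{eq:transfer} gives $h^+(\Lambda_{\mathbf k}(n)^{-1})\ll L\log N$. This proves (a). Part (b) follows from Proposition \ref{prop:span} and \eqref{eq:cocycle}.

Suppose that an interval of length $L$ contains $B$ elements of $\cE_v$. Choose $n_1,\dots,n_d$ among them as in (b), with $|a_{n_1}|_v$ maximal. For the frame $\mathbf k=\{n_j-n_1\}$, the entries of $\Lambda_{\mathbf k}(n_1)Y(n_1)$ are the $a_{n_j}$. Hence
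\[ 0<\|Y(n_1)\|_v\le \exp(e_v(n_1))\,|a_{n_1}|_v, \]
contrary to $n_1\in\cE_v$. This proves (c).
\end{proof}

We now state the $abc$ inequality. It is the case of a vanishing sum over a fixed field in \cite[Theorem 2.1]{Bac}, where it is deduced from \cite{OAI}.

\begin{thm}\label{thm:abc}
Let $K$ be a number field and let $k\ge[K:\Q]$ be an integer. There is a constant $c$ with the following property. Suppose that $1\le s\le k$, that $H\ge0$, and that $y_1,\dots,y_s\in K^*$ satisfy
\[ \sum_iy_i=0,\qquad h(y_i)\le kH,\qquad h(y_i/y_j)\ge H\quad(i\ne j). \]
Then $H\le c\,\bigl(1+\sum_i\rad(y_i)\bigr)$.
\end{thm}

\begin{cor}\label{cor:abc}
Let $x_0=1$ and $x_1,\dots,x_d\in K^*$. If $x_0+\cdots+x_d=0$ and no proper nonempty subsum vanishes, then
\[ \max_ih(x_i)\ll_{K,d}1+\sum_i\rad(x_i). \]
\end{cor}

\begin{proof}
Otherwise there is a sequence of such tuples along which $H=\max h(x_i)$ satisfies $1+\sum\rad(x_i)=o(H)$. Pass to a subsequence along which every $h(x_i/x_j)/H$ converges, and call $i$ and $j$ equivalent if the limit is zero. Since $x_0=1$, there are at least two classes.

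Let $y_1,\dots,y_s$ be the sums of the $x_i$ over the classes. Each is nonzero, and is the product of a representative $x_i$ with a number of height $o(H)$. So for some fixed $\eta>0$ we eventually have $h(y_i)\le2H$ and $h(y_i/y_j)\ge\eta H$ for $i\ne j$, while $\rad(y_i)=o(H)$. This contradicts Theorem \ref{thm:abc}, applied with $\eta H$ in place of $H$ and with $k$ large.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:lcm}}\label{sec:proof}

\subsection{Common reductions}
By Lemma \ref{lem:split}, it suffices to treat a reduced sequence of order $d\ge2$, since lowering the order only increases the exponent $1+1/d$. We may assume that $\eps<1$. It also suffices to count indices in $(N,2N]$. Indeed, we can discard the indices up to $N^{1-\eps/4}$, cover the rest by dyadic intervals, and apply the dyadic statement with $\eps/2$.

Take $C$ from Proposition \ref{prop:height}, and put
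\[ W=\lceil N^\delta\rceil,\qquad H=N/W^C,\qquad L=\lfloor (H/W^2)^{1/d}\rfloor. \]
Choose $\delta>0$ so small that, for large $N$, we have $L\ge W^{C+3}$ and $HL/W^2\ge N^{1+1/d-\eps}$. Then
\begin{equation}\label{eq:param}
L^d\log N\le \frac HW,\qquad N\log N+\log Q\ll\frac{HL}{W^2}.
\end{equation}

Suppose that at least $3N/W$ indices in $(N,2N]$ satisfy the condition in the theorem under consideration. We shall reach a contradiction. Remove the $O(L^d)$ indices that are not regular. Remove the regular indices with $a_n=0$; these lie in every $\cE_v$, so there are $O(N/L)$ of them. Finally, remove those with $h(Y(n))\le H$. By Proposition \ref{prop:height}, the remaining set $\cN$ satisfies $|\cN|\ge N/W$.

For finite $v$ put $q_v=b_v-\log|Q|_v$, with $b_v$ as in \eqref{eq:bv}. For infinite $v$ put $q_v=\max_{n\in\cN}h(Y(n))$. By \eqref{eq:bv} and \eqref{eq:param}, we have $\sum_vq_v\ll HL/W^2$. For $n\in\cN$ define
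\[ \rho(n)=\sum_ve_v(n)+\sum_{v:\ n\in\cE_v}q_v .\]
Proposition \ref{prop:local} gives
\[ \sum_{n\in\cN}\rho(n)\ll|\cN|\,L^d\log N+\frac NL\cdot\frac{HL}{W^2}\ll|\cN|\,\frac HW .\]
So there is a subset $\cN'\subseteq\cN$ with $|\cN'|\ge N/(2W)$ on which
\begin{equation}\label{eq:rho}
\rho(n)\ll H/W,\qquad h(Y(n))>H .
\end{equation}

\subsection{Divisors of $Q$}
\begin{proof}[Proof of Theorem \ref{thm:lcm}]
Let $n\in\cN'$. Since $a_n$ divides $Q$, we have $|a_n|_v\ge|Q|_v$, and hence $\mu_v(n)\le q_v$, at every finite place. The latter bound also holds at the infinite places, by \eqref{eq:sum}. Moreover $\mu_v(n)\le e_v(n)$ unless $n\in\cE_v$. Thus \eqref{eq:sum} gives $h(Y(n))\le\rho(n)$, which contradicts \eqref{eq:rho} for large $N$.
\end{proof}

\subsection{Divisors of powers of $Q$}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\in\cN'$, and let $v$ be a finite place with $\mu_v(n)>0$. Then $w_v\le\mu_v(n)$, so $w_v\le e_v(n)$ unless $n\in\cE_v$. Also, either $\|Y(n)\|_v>1$, or $|a_n|_v<1$ and hence $|Q|_v<1$. In both cases $w_v\le q_v$. Therefore
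\begin{equation}\label{eq:trunc}
\sum_{v\nmid\infty,\ \mu_v(n)>0}w_v\le\rho(n)\ll\frac HW .
\end{equation}
Now let $m,n\in\cN'$ with $|m-n|\le L$. Suppose that $v$ is finite, that $\mu_v(m)=\mu_v(n)=0$, and that $M_{m-n}(n)$ and its inverse are integral at $v$. Then
\[ |a_m|_v=\|Y(m)\|_v=\|Y(n)\|_v=|a_n|_v .\]
Bounding the total weight of the other finite places by \eqref{eq:transfer} and \eqref{eq:trunc}, we obtain
\begin{equation}\label{eq:rad}
\rad(a_n/a_m)\ll H/W+L\log N\ll H/W .
\end{equation}

Some interval of length $L$ contains a set $\mathcal M$ of at least $L/(4W)\ge2^dB$ elements of $\cN'$. Choose $n_1,\dots,n_d\in\mathcal M$ as in Proposition \ref{prop:local}(b). Let $\Lambda$ be the matrix with rows $\lambda_{n_i-n_1}(n_1)$, which is invertible because $n_1$ is regular. For $m\in\mathcal M$ put $c(m)=\lambda_{m-n_1}(n_1)\Lambda^{-1}\in K^d$. Then
\[ a_m=\sum_{i=1}^dc_i(m)\,a_{n_i},\qquad h(c_i(m))\ll L\log N\ll H/W .\]

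All elements of $\mathcal M$ are regular. By Proposition \ref{prop:local}(b) and \eqref{eq:cocycle}, the vectors $c(m)$ attached to any $B$ of them span $K^d$. Since every $a_{n_i}$ is nonzero, each nonempty subset $I\subseteq\{1,\dots,d\}$ defines a hyperplane $\sum_{i\in I}c_ia_{n_i}=0$. It contains $c(m)$ for fewer than $B$ elements $m\in\mathcal M$. We can therefore choose $m\in\mathcal M$ with $c(m)$ outside all of these hyperplanes.

Put $x_i=-c_i(m)a_{n_i}/a_m$. Then $1+x_1+\cdots+x_d=0$. No proper nonempty subsum vanishes, since it or its complement would omit the term $1$. By \eqref{eq:rad} we have $\rad(x_i)\ll H/W$, and Corollary \ref{cor:abc} gives $h(x_i)\ll H/W$. Hence
\[ h(Y(n_1))\le h^+(\Lambda^{-1})+\sum_{i=1}^dh(a_{n_i}/a_m)\ll H/W .\]
For large $N$ this contradicts \eqref{eq:rho}.
\end{proof}

\section{Applications to classical sequences}\label{sec:app}

We first record two consequences that do not use Theorem \ref{thm:abc}. For non-degenerate sequences over number fields, the second replaces the fixed group in \cite[Theorem 1.4]{BCH} by a set of primes that grows with $N$.

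\begin{cor}
Let $(a_n)$, $d$ and $\eps$ be as in Theorem \ref{thm:main}. There is a $\delta>0$ such that each of the following holds for only $O(N^{1-\delta})$ indices $n\le N$:
\begin{enumerate}
\item $a_n$ divides $\lfloor n^{1+1/d-\eps}\rfloor!$;
\item the numerator of $a_n$ is supported above a given set $S$ of at most $N^{1/d-\eps}$ primes.
\end{enumerate}
The implied constant is independent of $S$.
\end{cor}

\begin{proof}
For (1) take $Q=\lfloor N^{1+1/d-\eps}\rfloor!$. For (2), note that $h(a_n)\ll N\log N$ for $n\le N$. The terms in question therefore divide a single $Q$ with $\log Q\ll|S|\,N\log N$. In both cases apply Theorem \ref{thm:lcm} with $\eps/2$.
\end{proof}

The examples below use Corollary \ref{cor:P}. In them, ``almost all'' means all but $O(N^{1-\delta})$ indices $n\le N$.

\begin{example}
Let $a$ be a sum of $d\ge2$ nonzero hypergeometric sequences, no two of which have a quotient that is a rational function of $n$ on an infinite progression. On every progression the summands are linearly independent over $\Qb(x)$ \cite[\S5.6]{PWZ}. A first order recurrence for their sum would then hold for each summand, making the quotients constant. So $a$ is non-degenerate, and its order is at most $d$. In particular, for every nonzero $f\in\Z[x]$,
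\[ P(n!+f(n))>n^{3/2-\eps} \]
for almost all $n$. Likewise, let $(u_n)$ satisfy a recurrence with constant coefficients whose minimal polynomial has $d\ge2$ distinct nonzero roots, no quotient of two of them being a root of unity. Then $P(u_n)>n^{1+1/d-\eps}$ for almost all $n$.
\end{example}

\begin{example}
Each of the following sequences satisfies a recurrence of order two and is non-degenerate. So each has $P(a_n)>n^{3/2-\eps}$ for almost all $n$.
\begin{itemize}
\item The Ap\'ery numbers $\sum_k\binom nk^2\binom{n+k}k^2$. Here $a_{n+q}/a_n$ tends to the irrational number $(1+\sqrt2)^{4q}$, so it does not agree with an element of $\Q(n)$ on any progression.
\item The harmonic numbers $\sum_{k\le n}1/k$. They grow like $\log n$, whereas a positive hypergeometric sequence whose consecutive quotients tend to $1$ is asymptotic to some $cn^\beta$.
\item The derangement numbers. Here $a_n/n!$ is rational and tends to $1/e$ faster than any power of $n$. If it were hypergeometric on a progression, its consecutive quotients there would eventually equal $1$, and $e$ would be rational.
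\end{itemize}
\end{example}

\begin{thebibliography}{99}

\bibitem{Bac} F. Baccetti, \emph{The Skolem problem in arbitrary order and positivity for simple recurrences}, preprint, 2026, arXiv:2612.33319.

\bibitem{BBY} J. P. Bell, S. N. Burris, and K. Yeats, \emph{On the set of zero coefficients of a function satisfying a linear differential equation}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 235--247.

\bibitem{BCH} J. P. Bell, S. Chen, and E. Hossain, \emph{Rational dynamical systems, $S$-units, and $D$-finite power series}, Algebra Number Theory \textbf{15} (2021), 1699--1728.

\bibitem{BGS} J. P. Bell, D. Ghioca, and M. Satriano, \emph{Dynamical uniform bounds for fibers and a gap conjecture}, Int. Math. Res. Not. IMRN (2021), 7932--7946.

\bibitem{BGT} J. P. Bell, D. Ghioca, and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. \textbf{53} (2015), 313--328.

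\bibitem{BNZ} J. P. Bell, K. D. Nguyen, and U. Zannier, \emph{$D$-finiteness, rationality, and height II: lower bounds over a set of positive density}, Adv. Math. \textbf{414} (2023), 108859.

\bibitem{Bez} J.-P. B\'ezivin, \emph{Sur un th\'eor\`eme de G. P\'olya}, J. Reine Angew. Math. \textbf{364} (1986), 60--68.

\bibitem{EPSW} G. Everest, A. van der Poorten, I. Shparlinski, and T. Ward, \emph{Recurrence sequences}, Math. Surveys Monogr. 104, Amer. Math. Soc., 2003.

\bibitem{vH} M. van Hoeij, \emph{Finite singularities and hypergeometric solutions of linear recurrence equations}, J. Pure Appl. Algebra \textbf{139} (1999), 109--131.

\bibitem{Lai} L. Lai, \emph{On the largest prime divisor of $n!+1$}, preprint, 2021, arXiv:2103.14894.

\bibitem{Luca} F. Luca, \emph{Prime divisors of binary holonomic sequences}, Adv. in Appl. Math. \textbf{40} (2008), 168--179.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

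\bibitem{MW} M. R. Murty and S. Wong, \emph{The $ABC$ conjecture and prime divisors of the Lucas and Lehmer sequences}, in: Number theory for the millennium III, A K Peters, 2002, 43--54.

\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, OpenAI Math Release preprint, 11 December 2026.

\bibitem{PZ} A. Perelli and U. Zannier, \emph{On recurrent mod $p$ sequences}, J. Reine Angew. Math. \textbf{348} (1984), 135--146.

\bibitem{PWZ} M. Petkov\v{s}ek, H. S. Wilf, and D. Zeilberger, \emph{$A=B$}, A K Peters, 1996.

\bibitem{Pol} G. P\'olya, \emph{Arithmetische Eigenschaften der Reihenentwicklungen rationaler Funktionen}, J. Reine Angew. Math. \textbf{151} (1921), 1--31.

\bibitem{Poo} B. Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem{Ste} C. L. Stewart, \emph{On divisors of Lucas and Lehmer numbers}, Acta Math. \textbf{211} (2013), 291--314.

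\end{thebibliography}

\end{document}
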